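\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\lk}{{\rm Lk}\,}
\newcommand{\isom}{\mathop{\rm Isom}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title[Sharp spectral criteria for actions on buildings]
{Sharp Spectral Criteria for Discrete-Group Actions on Euclidean Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction.}

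Harmonic maps from simplicial complexes were proposed by Wang \cite{Wan}
as a geometric route to the superrigidity theorem of Margulis \cite{Mar}
for lattices in $p$-adic groups.
The method was developed by Izeki and Nayatani \cite{IzeNay} and by
Gromov \cite{Gro}; see \cite{Pan} for a survey, and \cite{DasMes} for a
continuous counterpart.
We work in the setting of \cite{IzeNay}.
Throughout, $X$ is a connected, locally finite, finite-dimensional
simplicial complex with an admissible weight, and the link of each vertex
is connected and contains an edge.
A finitely generated group $\Gamma$ acts on $X$ by automorphisms, properly
discontinuously and cofinitely.

Izeki and Nayatani proved that $\Gamma$ fixes a point in every isometric
action on a Hadamard space $Y$, provided that Wang's invariant
$\lambda_1(\lk x, TC_pY)$ is uniformly larger than $1/2$.
For singular $Y$ this invariant is hard to compute.
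They compared it with the first nonzero eigenvalue $\mu_1(\lk x)$ of the
Laplacian through the inequality $\lambda_1\geq(1-\delta)\mu_1$, where
$\delta$ is an invariant of the tangent cone.
For the building of $PGL(3,\Q_2)$ they showed $\delta\leq 0.4122\cdots$,
and obtained a fixed point under the condition $\mu_1>0.8507\cdots$
\cite[Theorem 3]{IzeNay}.
For the building of $PGL(3,\Q_q)$, $q$ prime, they conjectured that
\begin{equation}\label{conj}
\delta=\frac{(\sqrt q-1)^2}{2(q-\sqrt q+1)}
\end{equation}
at the vertices.
Later, Izeki, Kondo and Nayatani \cite{IKN} bounded $\delta$ away from $1$
for the buildings of $PGL(n,\Q_q)$ with $n$ bounded, and Toyoda \cite{Toy}
proved $\delta<1$ for every geodesically complete Hadamard space with a
proper cocompact group action.
These bounds suffice for random groups of the graph model.
A criterion of the form $\mu_1>C$ with $C<1$, however, follows from the
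above inequality only when $\delta<1/2$.

In this paper we find the optimal criterion for $\widetilde A_2$-buildings,
and show that a criterion of this form exists for all Bruhat--Tits buildings.
Recall that an $\widetilde A_2$-building has {\em order} $q\geq2$ if each
edge lies in $q+1$ triangles. We do not assume that it comes from an
algebraic group.

\begin{Main}\label{main1}
Let $Y$ be an $\widetilde A_2$-building of order $q$. Suppose that
$$
\mu_1(\lk x)>1-\frac{\sqrt q}{q+1}
$$
for all vertices $x$ of $X$.
Then every isometric action of $\Gamma$ on $Y$ has a fixed point.
\end{Main}

For $q=2$ the constant is $0.5285\cdots$.
The strict inequality cannot be weakened: a cocompact lattice in
$PGL(3,\Q_q)$ acts without fixed point on its building $X=Y$, whose links
satisfy $\mu_1=1-\sqrt q/(q+1)$.
In this borderline situation we obtain superrigidity.

\begin{Main}\label{main2}
Let $X$ be an $\widetilde A_2$-building of order $q$, and $Y$ an
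$\widetilde A_2$-building of order at most $q$.
Suppose that $\Gamma$ acts isometrically on $Y$ without fixed point.
Then $Y$ has order $q$, and there is an equivariant embedding
$X\longrightarrow Y$ which multiplies all distances by a constant.
\end{Main}

When the target is a Bruhat--Tits building, rigidity of such actions is
the subject of \cite{Mar} and of the work of Bader, Caprace and
L\'ecureux \cite{BCL}.
In Theorem \ref{main2} both buildings may be exotic, and nothing is
assumed about the action at infinity.

The constant in Theorem \ref{main1} is the one that \eqref{conj} would give.
Nevertheless, the conjecture is false for every $q$.

\begin{Main}\label{main3}
Let $p$ be a vertex of an $\widetilde A_2$-building $Y$ of order $q$, with
link $\G$, and let $\theta=\arccos(\sqrt q/(q+1))$. Then
$$
\delta(TC_pY)=1-\Bigl(\frac{\pi}{3\theta}\Bigr)^2,\qquad
\lambda_1(\G,TC_pY)=\frac12 .
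$$
This value of $\delta$ is strictly larger than \eqref{conj}, and tends to
$5/9$ as $q\to\infty$.
\end{Main}

Thus Theorem \ref{main1} cannot be deduced from
$\lambda_1\geq(1-\delta)\mu_1$, and for large $q$ that inequality gives no
constant $C<1$ at all.
We replace it by a sharp comparison between the angles
$\arccos(1-\lambda_1)$ and $\arccos(1-\mu_1)$ (Theorem \ref{angle_gap}).
Our last result also avoids $\delta$.

\begin{Main}\label{main4}
Let $Y$ be a Hadamard space each of whose spaces of directions can be
covered by $N$ balls of radius $1/20$. Suppose that
$\mu_1(\lk x)\geq1-1/(1000N)$ for all vertices $x$ of $X$.
Then every isometric action of $\Gamma$ on $Y$ has a fixed point.
\end{Main}

Such an $N$ exists for the building of any semisimple group over a
non-archimedean local field, since its spaces of directions are compact and
fall into finitely many isometry classes.
It also exists for all the cocompact spaces of Toyoda \cite[\S4]{Toy}.
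The buildings of $PGL(3,\Q_q)$, $q\to\infty$, show that the constant has
to depend on $N$, even in dimension two.
We do not determine the optimal constant for buildings of other types.

The paper is arranged as follows.
In \S1 we fix notation and state what we use from \cite{IzeNay}.
In \S2 we show that a generalized triangle has the largest spectral gap
among its weighted subgraphs with transition probabilities at most $1/2$.
In \S3 we map a generalized triangle into a sphere with optimal Lipschitz
constant, so that a given balanced measure acquires mean zero.
The map must depend on the measure, unlike the embedding of
\cite[\S6]{IzeNay}. We find it by showing that a worst measure would produce
a subgraph excluded by \S2.
In \S4 we prove Theorem \ref{main3} and the comparison of angles, and in
\S5 we deduce Theorems \ref{main1} and \ref{main2}.
Theorem \ref{main4} is proved in \S6, which is independent of \S\S2--5.

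\section{Preliminaries on graphs and tangent cones}

A {\em weighted graph} $L$ is a finite graph with positive weights
$w_{xy}=w_{yx}$ on its edges. Unless otherwise stated it is connected and
has an edge.
Let $p(x,y)=w_{xy}/\sum_zw_{xz}$ be the transition probabilities and $P$ the
corresponding operator, so that $1-\mu_1(L)$ is the second largest
eigenvalue of $P$.
The link of a vertex of $X$ is regarded as a weighted graph through its
$1$-skeleton.
We write $\E$ for the average over an oriented edge $(y,y')$ chosen with
probability proportional to $w_{yy'}$, and abbreviate $g(y),g(y')$ to $g,g'$.
For a map $g$ from the vertices to a Hilbert space,
\begin{equation}\label{spec}
\E\langle g,g'\rangle\leq|\E g|^2+(1-\mu_1(L))\bigl(\E|g|^2-|\E g|^2\bigr).
\end{equation}
Moreover, if $\E g=0$, $1-\mu_1(L)\leq c$ and
$\E\langle g,g'\rangle=c\,\E|g|^2$, then $Pg=cg$.

Let $L^{(n)}$ be obtained by dividing each edge of $L$ into $n$ edges, each
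having the weight of the original one.
The next lemma is classical (cf.\ \cite{Bel}).

\begin{Lemma}\label{subdiv}
If $\mu_1(L)=1-\cos\vartheta$ with $0<\vartheta<\pi$, then
$\mu_1(L^{(n)})=1-\cos(\vartheta/n)$.
\end{Lemma}

\begin{proof}
Let $0<\omega<\pi/n$.
A function satisfies $Pg=(\cos\omega)g$ at the new vertices if and only if
its values $g_0,\dots,g_n$ along each original edge obey
$g_j\sin n\omega=g_0\sin(n-j)\omega+g_n\sin j\omega$.
Given this, the equation at the original vertices says that $g|_L$ satisfies
$Pg=(\cos n\omega)g$ on $L$.
So $\cos\omega$ is an eigenvalue for $L^{(n)}$ exactly when $\cos n\omega$
is one for $L$.
\end{proof}

\begin{Lemma}\label{half}
Let $g$ be a map from the vertices of $L$ to unit vectors of a Hilbert space.
Suppose that $Pg=cg$ with $|c|<1$, and $\langle g,g'\rangle=c$ on every edge.
Then all transition probabilities are at most $1/2$.
\end{Lemma}

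\begin{proof}
For the neighbors $y$ of $x$, the vectors $g(y)-cg(x)$ have the same length
$\sqrt{1-c^2}>0$, and their sum with weights $p(x,y)$ is zero.
By the triangle inequality, $p(x,y)\leq1-p(x,y)$.
\end{proof}

Let $T=TC_pY$ be a tangent cone of a Hadamard space. It is the Euclidean
cone over the space of directions $S_pY$, and carries the ``inner product''
$\langle v,w\rangle=|v||w|\cos\angle(v,w)$.
Let $\varphi$ be a map from the vertices of $L$ to $T$. Its barycenter $b$
is the minimizer of $v\mapsto\E\,d(\varphi,v)^2$. We have
\begin{equation}\label{bary}
\E\langle\varphi,v\rangle\leq\langle b,v\rangle\quad(v\in T),
\qquad \E\langle\varphi,b\rangle=|b|^2,
\end{equation}
and the same holds for any finitely supported probability measure on $T$
\cite[\S2.2]{IKN}.
In particular, $b=0$ if and only if $\E\langle\varphi,v\rangle\leq0$ for all $v$.
{\em Wang's invariant} $\lambda_1(L,T)$ is the infimum, over nonconstant
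$\varphi$, of
$$
Q(\varphi)=\frac{\frac12\E\,d(\varphi,\varphi')^2}{\E\,d(b,\varphi)^2}.
$$
If $b=0$, then $Q(\varphi)=1-\E\langle\varphi,\varphi'\rangle/\E|\varphi|^2$.

Let $v_i\in T$ be finitely many points, not all equal, with weights $t_i>0$,
$\sum t_i=1$, and barycenter $b$.
A {\em realization} is a family of Euclidean vectors with
$|{\bf v}_i|=d(b,v_i)$ and $|{\bf v}_i-{\bf v}_j|\leq d(v_i,v_j)$.
Take the infimum of $|\sum t_i{\bf v}_i|^2/\sum t_i|{\bf v}_i|^2$ over all
realizations. The supremum of this number over all configurations with
barycenter $b$ is $\delta(T,b)$, and $\delta(T)=\sup_b\delta(T,b)$.

Now let $\rho:\Gamma\longrightarrow\isom(Y)$ be a homomorphism and $f$ a
$\rho$-equivariant map from the vertices of $X$ to $Y$.
Let $\pi_p:Y\longrightarrow TC_pY$ be the canonical $1$-Lipschitz map, let
$F_x=\pi_{f(x)}\circ f$ on $\lk x$, and let $b_x$ be the barycenter of $F_x$.
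Write $\E_x$ for the average on $\lk x$, and $\sum'_x$ for the sum over orbit
representatives with weights $m(x)/|\Gamma_x|$, where $m$ is the admissible
weight. The energy of $f$ is $E(f)=\frac12\sum'_x\E_x|F_x|^2$.
The numbering below refers to the arXiv version of \cite{IzeNay}.

\begin{Proposition}[Izeki--Nayatani]\label{known}
\mbox{}
\begin{enumerate}
\item If $f$ minimizes $E$, then $b_x=0$ for all $x$.
\item Every $f$ satisfies
\begin{equation}\label{bochner}
\begin{split}
&{\sum_x}'\,\E_x\bigl[d(F_x,F_x')^2-|F_x|^2\bigr]\\
&\qquad+{\sum_x}'\,\E_x\bigl[d_Y(f,f')^2-d(F_x,F_x')^2\bigr]=0,
\end{split}
\end{equation}
and the second bracket is nonnegative on every edge of every link.
\item $\rho(\Gamma)$ has a fixed point if
$\lambda_1(\lk x,TC_pY)\geq C>1/2$ for all $x,p$.
It also has one if there is $c>0$ with $\sum'_x|b_x|^2\geq cE(f)$ for all $f$.
\item Let $Y$ be an $\widetilde A_2$-building and $b\in T=TC_pY$.
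Unless $p$ is a vertex and $b=0$, we have $\delta(T,b)=0$, and
$Q(\varphi)\geq\mu_1(L)$ for every nonconstant $\varphi$ with barycenter $b$.
\end{enumerate}
\end{Proposition}

Here (1) and (2) are Propositions 2.5 and 3.1 of \cite{IzeNay}.
The first part of (3) is their Theorem 4.3. The second part is what its proof
establishes, as that proof uses the hypothesis only through this gradient
estimate (Lemma 4.2 and (4.5) there; see also \cite[\S2]{IKN}).
In (4), the tangent cone of $T$ at $b$ is a plane or the product of a line and
a tree. So (4) follows from their Lemma 5.2, Example 3, Proposition 5.5 and
the proof of Proposition 5.3.

In \S\S2--5 we fix $q\geq2$ and set
$$
\theta=\arccos\frac{\sqrt q}{q+1}\in\Bigl(\frac\pi3,\frac\pi2\Bigr),\qquad
k=\frac{3\theta}{\pi}>1 .
$$
We denote by $\G$ a generalized triangle of order $q$, that is, the incidence
graph of a projective plane of order $q$, with constant weights.
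It is bipartite and $(q+1)$-regular, has girth $6$, and has $q^2+q+1$ vertices
on each side. We have $\mu_1(\G)=1-\cos\theta$ \cite{FeiHig}.
Giving each edge length $\pi/3$ turns $\G$ into a metric space of diameter $\pi$.
The tangent cone at a vertex of an $\widetilde A_2$-building of order $q$ is
the cone $C(\G)$ over such a graph.

\section{Spectral gap of weighted subgraphs}

The following is a weighted form of the Moore bound.

\begin{Proposition}\label{moore}
Let $H$ be a bipartite weighted graph without $4$-cycles, with degrees at most
$q+1$ and transition probabilities at most $1/2$.
Then $\mu_1(H)\leq1-\cos\theta$.
If equality holds, $H$ is $(q+1)$-regular and has $q^2+q+1$ vertices on each side.
\end{Proposition}

\begin{proof}
We assume $\mu_1(H)\geq1-\cos\theta$, and show that $H$ has constant weights
and the stated degree and size. Then $H$ is a generalized triangle of order $q$,
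and both assertions follow.

Put $\Lambda=\cos^2\theta=q/(q+1)^2$.
Normalize the weights so that $a_x=\sum_yw_{xy}$ has sum $1$ over each side,
and let $t_x=\sum_yp(x,y)p(y,x)$.
The spectrum of $P$ is symmetric, so $P^2\leq\Lambda$ on functions of mean zero
supported on one side. Testing with the indicator function of $x$ gives
\begin{equation}\label{return}
t_x\leq\Lambda+(1-\Lambda)a_x .
\end{equation}

Choose a vertex $x$ for which $a=a_x$ is largest.
All degrees are at least $2$, so $a<1$.
Let $y_i$ be the neighbors of $x$, and put
\begin{gather*}
p_i=p(x,y_i),\quad p_i'=p(y_i,x),\quad s_i=p_ip_i',\quad
t=\sum s_i,\quad\sigma=\sum p_i^2,\\
\alpha=(1-\Lambda)a,\qquad\tau=\Lambda+\alpha<1 .
\end{gather*}
Since $a_{y_i}=ap_i/p_i'\leq a$, we have $s_i\geq p_i^2$. Hence
\begin{equation}\label{chain}
\frac1{q+1}\leq\sigma\leq t\leq\tau .
\end{equation}
Note also that $(1-a)/a=(1-\tau)/\alpha$.
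As there is no $4$-cycle, no vertex other than $x$ is adjacent to two of the $y_i$.
Summing $a_z$ over the vertices $z$ at distance two from $x$, we get
\begin{equation}\label{count}
\frac{1-\tau}{\alpha}\geq\sum_i\frac{p_i}{p_i'}
\sum_{z\sim y_i,\ z\neq x}\frac{p(y_i,z)}{p(z,y_i)} .
\end{equation}
We estimate the right-hand side in two ways.

First, the inner sum is at least $2(1-p_i')$, and $\sum p_i/p_i'\geq1/t$ by
convexity. So $(1-\tau)/\alpha\geq2(1-\tau)/\tau$. This means
$\tau\geq2\alpha$, that is,
\begin{equation}\label{upper}
\tau\leq2\Lambda\leq4/9 .
\end{equation}

Second, by the Cauchy--Schwarz inequality the inner sum is at least
$(1-p_i')^2/(t_{y_i}-s_i)$. Another application of that inequality gives
$$
\frac{1-\tau}{\alpha}\geq\sum_i\frac{(p_i-s_i)^2}{s_i(t_{y_i}-s_i)}
\geq\frac{(1-t)^2}{\sum s_i(t_{y_i}-s_i)} .
$$
By \eqref{return}, $s_it_{y_i}\leq\Lambda s_i+\alpha p_i^2$.
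Since $(1-t)^2\geq(1-\tau)(1+\tau-2t)$, we obtain
\begin{equation}\label{star}
\alpha(1+\tau-2t)-\Lambda t-\alpha\sigma+\sum s_i^2\leq0 .
\end{equation}
Insert $\sigma\leq t$ and $\sum s_i^2\geq t^2/(q+1)$.
The resulting expression is decreasing in $t\in[0,\tau]$, so we may replace
$t$ by $\tau$. This yields
$$
0\geq\alpha(1-\tau)-\frac{q\tau^2}{q+1}
=\frac{2q+1}{q+1}\Bigl(\tau-\frac1{q+1}\Bigr)\Bigl(\frac q{2q+1}-\tau\Bigr).
$$
Thus $\tau\leq1/(q+1)$ or $\tau\geq q/(2q+1)$.
For $q\geq3$ we have $2\Lambda<q/(2q+1)$, and \eqref{upper} excludes the
second alternative.

Suppose that $q=2$ and the second alternative holds. Then $\Lambda=2/9$,
$2/5\leq\tau\leq4/9$ and $\alpha=\tau-2/9\leq2/9$.
We have both $\sum s_i^2\geq t^2/3$ and $\sum s_i^2\geq\sum p_i^4\geq\sigma^3$.
The minimum of $u^3/2-2u/9$ over $u\geq0$ is $-8/(81\sqrt3)>-2/35$.
As $\sigma\geq1/3$, it follows that
$$
\sum s_i^2-\alpha\sigma\geq\frac{t^2}6+\frac{\sigma^3}2-\alpha\sigma
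\geq\frac{t^2}6+\frac13\Bigl(\frac29-\alpha\Bigr)-\frac2{35}.
$$
Insert this in \eqref{star}. Again the expression is decreasing in $t$, and
$t=\tau$ gives
$$
-\frac56\tau^2+\frac23\tau-\frac2{27}-\frac2{35}\leq0 .
$$
But the left-hand side is decreasing on $[2/5,4/9]$, and equals
$14/243-2/35=4/8505>0$ at $4/9$. This is a contradiction.

Therefore equality holds throughout \eqref{chain}.
So $x$ has degree $q+1$, $p_i=p_i'=1/(q+1)$, and $a_{y_i}=a$.
The argument now applies to each $y_i$, and by connectedness $H$ is
$(q+1)$-regular with constant weights.
Finally, $a=(\tau-\Lambda)/(1-\Lambda)=1/(q^2+q+1)$.
\end{proof}

\section{Optimal maps of $\G$ into spheres}

In this section measures are finitely supported probability measures.

\begin{Definition}
For a measure $\nu$ on the metric graph $\G$, let
$h_\nu(w)=\int\cos d(w,x)\,d\nu(x)$.
We call $\nu$ {\em balanced} if $h_\nu\leq0$ on $\G$, and
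{\em strictly balanced} if moreover $h_\nu<0$ at every vertex.
\end{Definition}

By \eqref{bary}, $\nu$ is balanced exactly when its barycenter in $C(\G)$ is
the origin.
Any point and any edge of $\G$ lie in a common apartment, which is an
isometrically embedded circle of length $2\pi$.
Consequently, if $y,x,y'$ lie in this order on an edge, and we write
$x=\alpha y+\beta y'$ with $\alpha,\beta\geq0$ in the flat sector over that edge,
then
\begin{equation}\label{linear}
\cos d(w,x)=\alpha\cos d(w,y)+\beta\cos d(w,y')\qquad(w\in\G).
\end{equation}
In particular, it suffices to check $h_\nu\leq0$ at the vertices.

Since $\G$ is a length space, a map from $\G$ to the unit sphere of a Hilbert
space has the same Lipschitz constant for the norm and for the angular metric.

\begin{Theorem}\label{sphere}
For every balanced measure $\nu$ on $\G$ there is a $k$-Lipschitz map $\psi$
from $\G$ to the unit sphere of a Hilbert space with $\int\psi\,d\nu=0$.
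\end{Theorem}

We begin with the degenerate case, where the argument for trees in
\cite[Example 3]{IzeNay} applies.

\begin{Lemma}\label{boundary}
If $\nu$ is balanced but not strictly balanced, there is a $1$-Lipschitz map
$\psi:\G\longrightarrow S^2$ with $\int\psi\,d\nu=0$.
\end{Lemma}

\begin{proof}
Let $w$ be a vertex with $h_\nu(w)=0$, and $w_0,\dots,w_q$ its neighbors.
For $0<d(w,x)<\pi$, define $j(x)$ by requiring that the unique geodesic from
$w$ to $x$ start along $[w,w_{j(x)}]$.
Let $A_j$ be the integral of $\sin d(w,x)$ over $\{j(x)=j\}$.
Computing in an apartment containing $x$ and $[w,w_j]$, we find
$$
0\geq h_\nu(w_j)=\frac12h_\nu(w)+\frac{\sqrt3}2\Bigl(A_j-\sum_{i\neq j}A_i\Bigr).
$$
So the $A_j$ are the side lengths of a possibly degenerate closed plane polygon:
there are unit vectors $e_j\in\R^2$ with $\sum A_je_j=0$. The map
$$
\psi(x)=\bigl(\cos d(w,x),\ \sin d(w,x)\,e_{j(x)}\bigr)
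$$
is continuous, is isometric on each edge, and has mean zero.
\end{proof}

The proof of Theorem \ref{sphere} uses the semidefinite duality between
embeddings of a graph and spectral gaps of its weightings, familiar from
\cite{SBXD, GHW}. The additional step is to optimize over the measure as well.

\begin{proof}[Proof of Theorem \ref{sphere}]
Fix $n$, let $V$ be the vertex set of $\G^{(n)}$, and put $\gamma=\cos(\theta/n)$.
Let $\K$ be the compact convex set of positive semidefinite $V\times V$ matrices
$K$ with $K_{xx}=1$, and $K_{xy}\geq\gamma$ for adjacent $x,y$.
For a measure $\nu$ on $V$, viewed as a column vector, let
$$
\Phi(\nu)=\min_{K\in\K}\nu^TK\nu .
$$
We claim that $\Phi$ vanishes on the compact set of balanced measures on $V$.
Suppose not. Let $\nu$ maximize the continuous function $\Phi$ on this set, and
write $\phi=\Phi(\nu)>0$.
By Lemma \ref{boundary}, $\nu$ is strictly balanced.
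The matrix with off-diagonal entries $(1+\gamma)/2$ and diagonal entries $1$ is
positive definite and satisfies the edge constraints strictly.
Since $\nu$ is not a Dirac mass, this matrix also shows $\phi<1$.

\smallskip\noindent
{\em Step 1: variation of the measure.}
Let $\K_0\subset\K$ be the compact convex set of minimizers for $\nu$.
Let $\nu'$ be any measure on $V$.
For small $t>0$ the measure $\nu_t=\nu+t(\nu'-\nu)$ is balanced.
If $K_t$ is a minimizer for $\nu_t$, then
$$
\phi\geq\nu_t^TK_t\nu_t\geq\phi+2t(\nu'-\nu)^TK_t\nu .
$$
Any limit point $K$ of $K_t$ as $t\to0$ lies in $\K_0$ and satisfies
$\nu'^TK\nu\leq\phi$.
By the minimax theorem, a single $K\in\K_0$ satisfies this for all $\nu'$.
Fix this $K$, and let ${\bf 1}$ be the all-ones vector. Then
$e=\phi{\bf 1}-K\nu$ is nonnegative. As $\nu^Te=0$, it vanishes on the support
of $\nu$.

\smallskip\noindent
{\em Step 2: duality.}
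The program defining $\Phi(\nu)$ is strictly feasible, so its dual has an
optimal solution and complementary slackness holds \cite{VanBoy}.
That is, there are real numbers $c_x$ and a symmetric matrix $W=(w_{xy})$ with
nonnegative entries, supported on edges with $K_{xy}=\gamma$, such that
$$
S=\nu\nu^T+\diag(c)-W
$$
is positive semidefinite and $SK=0$.
Put $D_x=\sum_yw_{xy}$. The diagonal entries of $SK=0$ give
$c_x=\gamma D_x-\phi\nu_x$. Hence
$$
(S{\bf 1})_x=(1-\phi)\nu_x-(1-\gamma)D_x .
$$
Since $Se=\phi S{\bf 1}$ and $e_x\nu_x=0$, we get
$e^TSe=-\phi(1-\gamma)\sum e_xD_x\leq0$.
Therefore $Se=0$, and so $S{\bf 1}=0$. In other words,
$$
\nu_x=\mu D_x,\quad\mbox{where}\quad\mu=\frac{1-\gamma}{1-\phi}>1-\gamma,
$$
and $S=\nu\nu^T-\diag(\nu)+\diag(D)-W$.

Let $H'$ be the graph formed by the edges with $w_{xy}>0$, with these weights.
Its vertex set is the support of $\nu$.
Positivity of $S$ on functions of $\nu$-mean zero says that $H'$ is connected and
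\begin{equation}\label{gap}
\mu_1(H')\geq\mu>1-\cos(\theta/n).
\end{equation}
A balanced measure is not supported on one edge, so $H'$ has at least three
vertices. Its transition operator has trace zero, whence $\mu\leq\mu_1(H')\leq3/2$.

\smallskip\noindent
{\em Step 3: the transition probabilities.}
Write $K_{xy}=\langle u_x,u_y\rangle$, and put $z=\sum\nu_xu_x$ and $v_x=u_x-z$.
On $H'$ we have $\langle u_x,z\rangle=|z|^2=\phi$. Thus $|v_x|^2=1-\phi$, and
$$
\langle v_x,v_y\rangle=\gamma-\phi=(1-\mu)(1-\phi)
$$
on the edges of $H'$.
The equation $SK=0$ gives $\sum_yS_{xy}u_y=0$, which reads $Pv=(1-\mu)v$.
By Lemma \ref{half}, all transition probabilities of $H'$ are at most $1/2$.
In particular, if a subdivision vertex belongs to $H'$, then both of its edges do,
with equal weights.
So $H'=H^{(n)}$ for a weighted subgraph $H$ of $\G$ whose transition probabilities
are at most $1/2$.
Proposition \ref{moore} and Lemma \ref{subdiv} give
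$\mu_1(H')\leq1-\cos(\theta/n)$, contrary to \eqref{gap}. The claim is proved.

\smallskip\noindent
{\em Step 4: passage to the limit.}
Let $\nu$ now be any balanced measure on $\G$.
Write each point of its support as $\alpha y+\beta y'$, where $[y,y']$ is an edge
of $\G^{(n)}$ containing it. Replace the Dirac mass at this point by the masses
$\alpha$ at $y$ and $\beta$ at $y'$, and normalize.
By \eqref{linear} the resulting measure $\nu_n$ is balanced, and
$\nu_n\to\nu$ weakly.
The claim provides unit vectors at the vertices of $\G^{(n)}$, with $\nu_n$-mean
zero and with angle at most $\theta/n$ along each edge.
Joining them by arcs of great circles gives a $k$-Lipschitz map $\psi_n$ on $\G$.
A subsequence of the kernels $\langle\psi_n(x),\psi_n(y)\rangle$ converges
uniformly on $\G\times\G$. The limit is a positive semidefinite kernel, and hence
is the Gram kernel of a map $\psi$, which has the required properties.
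\end{proof}

\section{Computation of $\delta$ and $\lambda_1$}

We write points of $C(\G)$ as $(r,x)$ with $r\geq0$ and $x\in\G$.
Suppose that points $(r_i,x_i)$ with weights $t_i$, not all at the origin, have
their barycenter at the origin. Then the measure with masses proportional to
$t_ir_i$ at $x_i$ is balanced. So Theorem \ref{sphere} gives a $k$-Lipschitz map
$\psi$ to a unit sphere with
\begin{equation}\label{centered}
\sum t_ir_i\psi(x_i)=0 .
\end{equation}

\begin{Theorem}\label{angle_gap}
Let $L$ be a weighted graph with $\mu_1(L)\geq1-\cos\vartheta$, where
$0<\vartheta\leq\pi/2$. Then
$$
\lambda_1(L,C(\G))\geq1-\cos(\vartheta/k).
$$
\end{Theorem}

\begin{proof}
Put $\omega=\vartheta/k$ and $R=\sin\omega/(k\sin\vartheta)$.
Since $\cot\omega>\cot\vartheta\geq0$, we have $A=\cos\omega-R\cos\vartheta>0$.
The function $\sin ks/\sin s$ is strictly decreasing on $(0,\pi/k)$.
Hence the derivative of $\cos s-R\cos ks$ changes sign on this interval exactly
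once, from positive to negative, at $s=\omega$.
As $\cos s$ is decreasing on $[\pi/k,\pi]$, we conclude that
\begin{equation}\label{tangent}
\cos s\leq A+R\cos\min(ks,\pi)\qquad(0\leq s\leq\pi),
\end{equation}
with equality only for $s=\omega$.

Let $\varphi(y)=(r_y,x_y)$ be nonconstant.
By Proposition \ref{known} (4), we may assume that its barycenter is the origin.
Choose $\psi$ as in \eqref{centered}, and let $g(y)=r_y\psi(x_y)$, so that $\E g=0$.
We have $\cos\min(kd(x,x'),\pi)\leq\langle\psi(x),\psi(x')\rangle$.
Therefore, by \eqref{tangent} and \eqref{spec},
\begin{equation}\label{three}
\begin{split}
\E\langle\varphi,\varphi'\rangle
&\leq A\,\E rr'+R\,\E\langle g,g'\rangle\\
&\leq(A+R\cos\vartheta)\,\E r^2=\cos\omega\,\E|\varphi|^2 .
\end{split}
\end{equation}
Thus $Q(\varphi)\geq1-\cos\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{known} (4), $\delta(C(\G))=\delta(C(\G),0)$.
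Given points $(r_i,x_i)$ and $\psi$ as in \eqref{centered}, consider
$$
\chi(x)=\bigl(\sqrt{1-k^{-2}},\ k^{-1}\psi(x)\bigr).
$$
This is a $1$-Lipschitz map to a unit sphere, so the vectors
${\bf v}_i=r_i\chi(x_i)$ form a realization. It satisfies
$$
\Bigl|\sum t_i{\bf v}_i\Bigr|^2=(1-k^{-2})\Bigl(\sum t_ir_i\Bigr)^2
\leq(1-k^{-2})\sum t_i|{\bf v}_i|^2 .
$$
Hence $\delta\leq1-k^{-2}$.

For the converse, let $\varphi_n$ be the inclusion of the vertices of $\G^{(n)}$
into the unit sphere of $C(\G)$, and $\nu_n$ the stationary measure of $\G^{(n)}$.
This measure is a sum of congruent measures, one on each edge of $\G$, each
symmetric about the midpoint.
The numbers of edges at distance $0$, $\pi/3$, $2\pi/3$ from a vertex $w$ are
$q+1$, $(q+1)q$, $(q+1)q^2$. Each such edge contributes $c$, $0$, $-c$
respectively to $h_{\nu_n}(w)$, for some $c>0$.
So $\nu_n$ is balanced, and $\varphi_n$ has barycenter $0$.
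Any realization ${\bf v}$ consists of unit vectors with
$\langle{\bf v},{\bf v}'\rangle\geq\cos(\pi/3n)$ on the edges of $\G^{(n)}$.
By \eqref{spec} and Lemma \ref{subdiv},
\begin{equation}\label{lower}
|\E{\bf v}|^2\geq1-\frac{1-\cos(\pi/3n)}{1-\cos(\theta/n)} .
\end{equation}
Letting $n\to\infty$ gives $\delta\geq1-k^{-2}$.

For $n=1$ the right-hand side of \eqref{lower} is
$1-\sin^2(\pi/6)/\sin^2(\theta/2)$, which is the value in \eqref{conj}.
It is strictly less than $1-k^{-2}$, because $\sin s/s$ is strictly decreasing on
$(0,\pi)$. As $q\to\infty$ we have $k\to3/2$ and $\delta\to5/9$.

Finally, $Q(\varphi_n)=1-\cos(\pi/3n)$.
Theorem \ref{angle_gap} with $\vartheta=\theta/n$ therefore gives
$\lambda_1(\G^{(n)},C(\G))=1-\cos(\pi/3n)$, which is $1/2$ for $n=1$.
\end{proof}

\begin{Remark}
The last formula shows that Theorem \ref{angle_gap} is sharp for each
$\vartheta=\theta/n$.
For $q=2$ we get $\delta=0.0596\cdots$, whereas \eqref{conj} is $0.0540\cdots$.
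The lower bound \eqref{conj} comes from a measure on the vertices of $\G$; the
larger value comes from measures spread along the edges.
\end{Remark}

For Theorem \ref{main2} we need the case of equality.

\begin{Proposition}\label{equality}
Suppose that $\mu_1(L)\geq1-\cos\theta$, and that a nonconstant map
$\varphi$ from the vertices of $L$ to $C(\G)$ has $Q(\varphi)=1/2$.
Then $\varphi(y)=(c,x_y)$ for a constant $c>0$, and $y\mapsto x_y$ is a graph
homomorphism from $L$ to $\G$ which is surjective on vertices and on edges.
\end{Proposition}

\begin{proof}
Since $\mu_1(L)>1/2$, the barycenter of $\varphi$ is the origin.
So equality holds throughout \eqref{three}, with $\vartheta=\theta$ and
$\omega=\pi/3$.
From $\E rr'=\E r^2$ we see that $r$ is constant, say $r=1$.
Equality in \eqref{tangent} then shows that
$$
d(x_y,x_{y'})=\pi/3,\qquad\langle g(y),g(y')\rangle=\cos\theta
$$
on every edge of $L$. Equality in \eqref{spec} gives $Pg=(\cos\theta)g$.
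As $L$ is connected, either all the $x_y$ are vertices of $\G$ or none is.

Suppose that none is. Being $k$-Lipschitz, $\psi$ maps the geodesic
$[x_y,x_{y'}]$ with constant speed onto the shortest arc from $g(y)$ to $g(y')$.
Hence $g(y')=\cos\theta\,g(y)+\sin\theta\,\xi$, where the unit vector $\xi$
depends only on the direction in which this geodesic leaves $x_y$.
There are only two such directions. By $Pg=(\cos\theta)g$ both occur, and the two
vectors $\xi$ are opposite.
We can therefore continue any edge $y_0y_1$ to an infinite path with
$$
g(y_{j-1})+g(y_{j+1})=2\cos\theta\,g(y_j).
$$
The points $g(y_j)$ advance along a great circle in steps of angle $\theta$.
Now $2\cos2\theta=4q/(q+1)^2-2$ is rational and not an integer, so it is not an
algebraic integer, and $\theta/\pi$ is irrational.
Thus $g$ takes infinitely many values, which is impossible.

So $y\mapsto x_y$ is a graph homomorphism. Let $H\subset\G$ be its image, with the
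pushed-forward weights. Pulling back functions shows
$\mu_1(H)\geq\mu_1(L)\geq1-\cos\theta$.
On $H$ we have $\E\psi=0$, and $\langle\psi,\psi'\rangle=\cos\theta$ on every edge.
Hence $P\psi=(\cos\theta)\psi$ on $H$.
By Lemma \ref{half} and Proposition \ref{moore}, $H$ contains all vertices and
edges of $\G$.
\end{proof}

\section{Fixed-point and rigidity theorems for $\widetilde A_2$-buildings}

\begin{proof}[Proof of Theorem \ref{main1}]
By cofiniteness there is $\vartheta\in(\theta,\pi/2]$ with
$\mu_1(\lk x)\geq1-\cos\vartheta$ for all $x$.
Apply Theorem \ref{angle_gap} at the vertices of $Y$, and Proposition \ref{known} (4)
at the other points. We get
$$
\lambda_1(\lk x,TC_pY)\geq1-\cos(\vartheta/k)>1-\cos(\pi/3)=1/2
$$
for all $x$ and $p$. Proposition \ref{known} (3) gives a fixed point.
\end{proof}

No reductivity assumption is needed in Theorem \ref{main2}, owing to the next
lemma. Its proof follows the idea of Bridson's theorem on the semisimplicity of
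polyhedral isometries \cite{Bri}.

\begin{Lemma}\label{exist}
Let $Y$ be an $\widetilde A_2$-building of order $q$.
For every $\rho:\Gamma\longrightarrow\isom(Y)$ there is an energy-minimizing
$\rho$-equivariant map.
\end{Lemma}

\begin{proof}
Isometries of $Y$ are simplicial, since vertices, open edges and open triangles
are distinguished by their tangent cones.
Let $x_1,\dots,x_l$ represent the orbits of vertices of $X$.
Choose a finite set $\Sigma\subset\Gamma$ containing the stabilizers of the $x_i$,
such that every edge of $X$ is equivalent to some $(x_i,\gamma x_j)$ with
$\gamma\in\Sigma$.

Let $f_n$ be a minimizing sequence.
As $X$ is connected, the points $f_n(\gamma x_i)$, $\gamma\in\Sigma$, lie in a ball
$B_n$ of radius independent of $n$.
The smallest subcomplex $K_n$ containing $B_n$ has boundedly many simplices.
Let $\sigma_{n,i}$ be the smallest simplex containing $f_n(x_i)$, and order its
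vertices.
Up to isomorphism there are finitely many possibilities for $K_n$ together with
the ordered simplices $\rho(\gamma)\sigma_{n,i}$, $\gamma\in\Sigma$.
Passing to a subsequence, we find isomorphisms $\iota_n:K_n\longrightarrow K_1$
with $\iota_n(\sigma_{n,i})=\sigma_{1,i}$ and
$\iota_n\rho(\gamma)=\rho(\gamma)\iota_n$ on $\sigma_{n,i}$ for $\gamma\in\Sigma$.

The points $g_n(x_i)=\iota_nf_n(x_i)$ are fixed by the stabilizers of the $x_i$,
and so define an equivariant map $g_n$.
Since $B_n$ is convex and $\iota_n$ preserves lengths of paths,
$E(g_n)\leq E(f_n)$.
Each $g_n(x_i)$ lies in the compact set $\sigma_{1,i}$, so a subsequence of $g_n$
converges to a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Give $X$ the standard weight, for which all triangles have weight $1$.
Its links are then generalized triangles with $\mu_1=1-\cos\theta$.
Since $\sqrt q/(q+1)$ is strictly decreasing in $q$, Theorem \ref{main1} shows
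that $Y$ has order $q$.
Let $f$ be an energy-minimizing map. It is nonconstant, as there is no fixed point,
and each $F_x$ has barycenter $0$.

If $F_x$ is not identically zero, the term of $x$ in the first sum of
\eqref{bochner} is $(2Q(F_x)-1)\E_x|F_x|^2$.
This is nonnegative by Theorem \ref{angle_gap}, and is positive unless $f(x)$ is a
vertex, by Proposition \ref{known} (4).
So every term in \eqref{bochner} vanishes.

Take $x$ with $F_x\not\equiv0$. Then $f(x)$ is a vertex and $Q(F_x)=1/2$.
By Proposition \ref{equality}, $|F_x|$ is a constant $c>0$, and $F_x$ induces a
homomorphism of $\lk x$ onto $\lk f(x)$.
These graphs have the same numbers of vertices and edges, so it is an isomorphism.
For each neighbor $y$ of $x$ we have $|F_y(x)|=c$.
By connectedness the same conclusions hold at all vertices, with the same $c$.

Let $\{x,y,y'\}$ be a triangle of $X$. Its image has all sides of length $c$, and
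angle $\pi/3$ at $f(x)$.
By the flat triangle lemma \cite[II.2.9]{BriHae}, it spans a flat equilateral
triangle in $Y$.
Normalize the edges of $X$ to have length $1$, and extend $f$ over each triangle as
a homothety of ratio $c$. The extension is equivariant and $c$-Lipschitz.

On the star of $x$, the map $\pi_{f(x)}\circ f$ is the composition of $\pi_x$ with
a homothety $TC_xX\longrightarrow TC_{f(x)}Y$ of ratio $c$.
The map $\pi_x$ is locally isometric on the open star, and $\pi_{f(x)}$ is
$1$-Lipschitz. Hence $f$ locally multiplies distances by exactly $c$ on the open
star, and the open stars cover $X$.
So $f$ sends geodesics to local geodesics. These are geodesics since $Y$ is CAT(0)
\cite[II.1.4]{BriHae}, and $f$ multiplies all distances by $c$.
\end{proof}

\section{Targets with totally bounded spaces of directions}

The idea for Theorem \ref{main4} is that a graph with $\mu_1$ close to $1$, observed
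through a partition into boundedly many parts, resembles an average of complete
bipartite graphs.
The comparison uses Gaussian rounding, as in Grothendieck's inequality and in
\cite{GoeWil}. We first treat the bipartite pieces.

Let $T$ be a tangent cone of a Hadamard space, $L$ a weighted graph, and $\varphi$ a
map from its vertices to $T$, with barycenter $b$.
Let $\nu$ be the stationary probability measure of $L$.

\begin{Lemma}\label{bipartite}
For every function $u$ on the vertices of $L$ with $|u|\leq1$,
$$
\sum_{y,z}\nu_y\nu_z\bigl(1-u(y)u(z)\bigr)\langle\varphi(y),\varphi(z)\rangle
\leq|b|^2 .
$$
\end{Lemma}

\begin{proof}
By symmetry we may replace $1-u(y)u(z)$ by $(1+u(y))(1-u(z))$.
We may assume $\E(1+u)>0$.
Let $v$ be the barycenter of $\varphi$ for the normalization of the measure
$(1+u)\nu$, dilated by the factor $\E(1+u)$.
By \eqref{bary}, $\E[(1+u)\langle\varphi,w\rangle]\leq\langle v,w\rangle$ for all
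$w\in T$, with equality for $w=v$. So the sum is at most
$$
\E[(1-u)\langle v,\varphi\rangle]=2\E\langle v,\varphi\rangle-|v|^2
\leq2|b||v|-|v|^2\leq|b|^2 .\qedhere
$$
\end{proof}

\begin{Proposition}\label{rounding}
Suppose that the space of directions underlying $T$ is covered by $N$ balls of
radius $\varepsilon=1/20$, and that $\mu_1(L)\geq1-\eta$, where $\eta=1/(1000N)$.
Then
$$
\E\langle\varphi,\varphi'\rangle\leq0.48\,\E|\varphi|^2+|b|^2 .
$$
\end{Proposition}

\begin{proof}
Put $r=|\varphi|$, and normalize so that $\E r^2=1$.
Let $\xi_1,\dots,\xi_N$ be the centers of the balls, and
$c_{ij}=\cos\angle(\xi_i,\xi_j)$.
Partition the vertices of $L$ into sets $V_i$ so that the direction of $\varphi(y)$
is within $\varepsilon$ of $\xi_i$ whenever $y\in V_i$ and $r(y)>0$. Then
$$
|\langle\varphi(y),\varphi(z)\rangle-r(y)r(z)c_{ij}|\leq2\varepsilon\,r(y)r(z)
\qquad(y\in V_i,\ z\in V_j).
$$
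Let $r_i$ equal $r$ on $V_i$ and $0$ elsewhere, and set
$$
m_i=\E r_i,\qquad s_i=\E r_i^2,\qquad W_{ij}=\E r_ir_j' .
$$
We have $\sum m_i\leq1$, $\sum s_i=1$, and
\begin{equation}\label{r1}
\E\langle\varphi,\varphi'\rangle\leq\sum W_{ij}c_{ij}+2\varepsilon .
\end{equation}
Applying Lemma \ref{bipartite} to functions constant on each $V_i$, we also get
\begin{equation}\label{r2}
\sum m_im_j(1-u_iu_j)c_{ij}\leq|b|^2+2\varepsilon\qquad(|u_i|\leq1).
\end{equation}

By \eqref{spec}, applied to linear combinations of the $r_i$, the matrix
$Z=mm^T+\eta\diag(s)-W$ is positive semidefinite.
Write $Z_{ij}=\langle\zeta_i,\zeta_j\rangle$ with $\zeta_i\in\R^N$.
Since $|\zeta_i|^2\leq m_i^2+\eta s_i$, we can write $\zeta_i=m_iz_i+e_i$ with
$|z_i|\leq1$ and $|e_i|\leq\sqrt{\eta s_i}$.
Then $\sum|e_i|\leq\beta=\sqrt{\eta N}$, and so
\begin{equation}\label{r3}
\sum W_{ij}c_{ij}\leq\sum m_im_j(1-\langle z_i,z_j\rangle)c_{ij}
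+\eta+2\beta+\beta^2 .
\end{equation}

Let $G$ be a standard Gaussian vector in $\R^N$ and $G_0$ an independent standard
Gaussian variable. Let $u_i$ be the conditional expectation, given $G$, of the sign of
$\langle z_i,G\rangle+\sqrt{1-|z_i|^2}\,G_0$.
Using two independent copies of $G_0$, we see that the mean of $u_iu_j$ is the mean
product of the signs of two standard Gaussians with correlation
$\langle z_i,z_j\rangle$. This is $\frac2\pi\arcsin\langle z_i,z_j\rangle$, also
when $i=j$.
On $[-1,1]$ we have $|t-\frac2\pi\arcsin t|\leq0.211$, the maximum being attained
where $1-t^2=4/\pi^2$.
Averaging \eqref{r2} over $G$ therefore gives
$$
\sum m_im_j(1-\langle z_i,z_j\rangle)c_{ij}\leq|b|^2+2\varepsilon+0.211 .
$$
Combine this with \eqref{r1} and \eqref{r3}, and note that
$0.211+4\varepsilon+\eta+2\beta+\beta^2<0.48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $f$ be any equivariant map. By Proposition \ref{rounding},
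\begin{equation*}
\begin{split}
\E_x\bigl[d(F_x,F_x')^2-|F_x|^2\bigr]
&=\E_x|F_x|^2-2\E_x\langle F_x,F_x'\rangle\\
&\geq0.04\,\E_x|F_x|^2-2|b_x|^2 .
\end{split}
\end{equation*}
The first sum in \eqref{bochner} is nonpositive, so
$\sum'_x|b_x|^2\geq0.04\,E(f)$.
Proposition \ref{known} (3) gives a fixed point.
\end{proof}

\end{document}
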